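\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Gerzon bound for equi-isoclinic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n$ equi-isoclinic subspaces of dimension $r$ in $\mathbb{R}^d$ must satisfy
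\[
n\leq\frac{d(d-r+2)}{2r}.
\]
For large $d$, this divides the 1973 bound of Lemmens and Seidel by $r$.
For planes, it is asymptotically sharp, and it is attained in dimension $2m$ whenever $\mathbb{C}^m$ contains $m^2$ equiangular lines.
The proof uses an eigenvalue pairing that resembles the one behind the Singer--Zauner gap, with many projections in place of two.
\end{abstract}

\section{Introduction}

Take $\mathbb{F}\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}$.
We say $n\geq2$ subspaces of dimension $r$ in $\mathbb{F}^d$ are \textit{equi-isoclinic} if there is some $\alpha\in[0,1)$ for which their orthogonal projections satisfy
\begin{equation}
\label{eq.isoclinic}
\bP_i\bP_j\bP_i=\alpha^2\bP_i
\qquad
\text{whenever }i\neq j.
\end{equation}
In words, every principal angle between every two of the subspaces equals $\arccos\alpha$.
The case $r=1$ is that of equiangular lines.
If the projections also sum to a multiple of the identity, then the subspaces form an \textit{equi-isoclinic tight fusion frame}.
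These are optimal Grassmannian packings~\cite{DhillonHST:08}, and they minimize the block coherence that governs block-sparse recovery~\cite{EldarKB:10}.

Lemmens and Seidel~\cite{LemmensS:73b} raised the problem of finding the largest number $N_\mathbb{F}(d,r)$ of equi-isoclinic subspaces of dimension $r$ in $\mathbb{F}^d$.
They solved it for $\mathbb{F}=\mathbb{R}$ and $d=2r$, and in general, they extended Gerzon's dimension count for lines~\cite{LemmensS:73a} to get
\begin{equation}
\label{eq.lemmens-seidel}
N_\mathbb{R}(d,r)\leq\binom{d+1}{2}-\binom{r+1}{2}+1.
\end{equation}
Iverson and O~\cite{IversonO:25} recently refined this count.
To our knowledge, the leading term $d^2/2$ has not been improved for any fixed $r\geq2$.
Meanwhile, large examples come from changing the field~\cite{Hoggar:77}.
A complex projection of rank $r$ is a real projection of rank $2r$, a quaternionic one is similarly a complex one, and \eqref{eq.isoclinic} is unaffected.
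Thus,
\begin{equation}
\label{eq.fields}
N_\mathbb{H}(d,r)\leq N_\mathbb{C}(2d,2r),
\qquad
N_\mathbb{C}(d,r)\leq N_\mathbb{R}(2d,2r).
\end{equation}
In particular, complex equiangular lines give about $d^2/4$ equi-isoclinic planes in $\mathbb{R}^d$, which is half of what \eqref{eq.lemmens-seidel} allows.
Complex lines are known to be optimal when $d=4$~\cite{LemmensS:73b} and $d=6$~\cite{EtTaoui:06}.
However, there are interesting systems of planes that do not come from complex lines~\cite{EtTaoui:18}, and so one might hope to do better in higher dimensions.

Our approach has a parallel in a different problem.
Fickus, Jasper and Mixon~\cite{FickusJM:26} ruled out complex equiangular tight frames of $n$ vectors in the range $d^2-d+1<n<d^2$, which they call the \textit{Singer--Zauner gap}.
They first convert equiangularity into a linear identity for the entrywise square of a Gram matrix.
They then split a complex projection as $\bP=\bA+i\bB$ and show that $\bB$ pairs the eigenvalue $\lambda$ of $\bA$ with the eigenvalue $1-\lambda$.
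Observe that $\bA$ is the average of the two projections $\bP$ and $\overline{\bP}$, while $\pm i\bB$ are their deviations from this average.
We will instead average all $n$ projections in \eqref{eq.isoclinic}.
The tensor squares of the deviations again satisfy a linear identity, and the deviations again pair up the eigenvalues of the average.
The pairing is now random, but the expected partner of each eigenvalue is given by an explicit formula, and this is enough to prove the following.

\begin{theorem}
\label{thm.main}
If $\mathbb{R}^d$ contains $n$ equi-isoclinic subspaces of dimension $r$, then
\[
n\leq\frac{d(d-r+2)}{2r}.
\]
Equality holds if and only if $\sum_{j=1}^n\|\bP_j\bx\|^4$ is the same for every unit vector $\bx$.
\end{theorem}

By \eqref{eq.fields}, it follows that for $d\geq2r$,
\[
N_\mathbb{C}(d,r)\leq\frac{d(d-r+1)}{r},
\qquad
N_\mathbb{H}(d,r)\leq\frac{d(2d-2r+1)}{r}.
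\]
Taking $r=1$ recovers the real, complex and quaternionic versions of Gerzon's bound, and so Theorem~\ref{thm.main} contains all three.
It also shows that complex lines cannot be beaten asymptotically, nor in any even dimension where they attain Gerzon's bound.

\begin{corollary}
\label{cor.planes}
The following hold.
\begin{itemize}
\item[(a)]
$N_\mathbb{R}(d,2)=(\frac{1}{4}+o(1))d^2$ as $d\to\infty$.
\item[(b)]
$N_\mathbb{R}(2m,2)=m^2$ whenever $\mathbb{C}^m$ contains $m^2$ equiangular lines.
\item[(c)]
$N_\mathbb{R}(12,4)=N_\mathbb{C}(6,2)=15$.
\end{itemize}
\end{corollary}

Indeed, the upper bounds come from Theorem~\ref{thm.main}, and the lower bounds come from \eqref{eq.fields}.
For (a), Singer's difference sets~\cite{Singer:38} give $q^2+q+1$ equiangular lines in $\mathbb{C}^{q+1}$ for each prime $q$, and the prime number theorem supplies a prime $q\leq\frac{d}{2}-1$ with $q=(\frac{1}{2}-o(1))d$.
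The hypothesis of (b) was conjectured for all $m\geq2$ by Zauner~\cite{Zauner:99}, and it is known for many $m$, including $2\leq m\leq21$~\cite{ApplebyCFW:18}.
For example, $N_\mathbb{R}(8,2)=16$, whereas \eqref{eq.lemmens-seidel} gives the upper bound $34$.
For (c), Cohn, Kumar and Minton~\cite{CohnKM:16} proved that $\mathbb{H}^3$ contains $15$ equiangular lines.
We do not determine $N_\mathbb{F}(d,r)$ in general, and we do not know whether the leading term $d^2/(2r)$ is sharp for any $r\geq3$.

Two special cases of Theorem~\ref{thm.main} are accessible by known methods.
When $\alpha^2\leq\frac{r}{d+2}$, the inequality follows from the relative bound $n(r-d\alpha^2)\leq d(1-\alpha^2)$ of~\cite{LemmensS:73b}.
For tight fusion frames, it follows from the positivity of a zonal polynomial, as in~\cite{Bachoc:06,BachocE:13}.
Our use of Cauchy--Schwarz below is a centered version of that positivity, which for lines goes back to Welch~\cite{Welch:74}.
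The subspace systems in our equality condition are the \textit{tight $2$-fusion frames} of Bachoc and Ehler~\cite{BachocE:13}, and Misawa~\cite{Misawa:26} recently studied the equi-isoclinic ones in the case of planes.
What is new here is a bound that assumes nothing about $\alpha$ or tightness.

\section{Proof of the main result}

Let $\bP_1,\ldots,\bP_n\in\mathbb{R}^{d\times d}$ be orthogonal projections of rank $r$ that satisfy \eqref{eq.isoclinic}.
A vector $\bx$ in two of the subspaces satisfies $\bx=\alpha^2\bx$, so these subspaces intersect trivially, and $d\geq2r$.
The claimed bound is strictly increasing in $d$, and so we may assume the subspaces span $\mathbb{R}^d$.
(If they do not, then both conditions in the equality statement fail.)
Put
\[
\bA:=\frac{1}{n}\sum_{j=1}^n\bP_j,
\qquad
\bB_j:=\bP_j-\bA,
\qquad
\theta:=\frac{1+(n-1)\alpha^2}{n},
\qquad
s:=1-\theta.
\]
Then $s=\frac{n-1}{n}(1-\alpha^2)\in(0,1)$.
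Since the subspaces span and have trivial intersection, every eigenvalue of $\bA$ also lies in $(0,1)$.
Averaging \eqref{eq.isoclinic} gives $\bP_j\bA\bP_j=\theta\bP_j$.
Hence $\tr(\bA)=r$ and $\tr(\bP_j\bA)=\tr(\bA^2)=r\theta$, from which we get
\begin{equation}
\label{eq.traces}
\tr(\bB_j)=0,
\qquad
\tr(\bB_j\bA)=0,
\qquad
\tr(\bB_i\bB_j)=\frac{rs}{n-1}(n\delta_{ij}-1).
\end{equation}

The average of the tensor squares $\bB_j\otimes\bB_j$ acts on matrices as
\[
\Psi(\bM)
:=\frac{1}{n}\sum_{j=1}^n\bB_j\bM\bB_j
=\frac{1}{n}\sum_{j=1}^n\bP_j\bM\bP_j-\bA\bM\bA.
\]
By \eqref{eq.isoclinic}, we have $\frac{1}{n}\sum_j\bP_j\bP_i\bP_j=\frac{s}{n-1}\bP_i+\alpha^2\bA$.
Subtracting the average of this identity over $i$ gives the last of the following three formulas, while the first two follow from $\bP_j^2=\bP_j$ and $\bP_j\bA\bP_j=\theta\bP_j$:
\begin{equation}
\label{eq.psi}
\Psi(\bI)=\bA-\bA^2,
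\qquad
\Psi(\bA)=\theta\bA-\bA^3,
\qquad
\Psi(\bB_i)=\frac{s}{n-1}\bB_i-\bA\bB_i\bA.
\end{equation}
Writing $\tau:=\frac{1}{n}\sum_i\tr(\bB_i\bA\bB_i\bA)$, it follows from \eqref{eq.traces} and \eqref{eq.psi} that
\begin{equation}
\label{eq.fourth moments}
\frac{1}{n^2}\sum_{i,j}\big(\tr(\bB_i\bB_j)\big)^2=\frac{r^2s^2}{n-1},
\qquad
\frac{1}{n^2}\sum_{i,j}\tr(\bB_i\bB_j\bB_i\bB_j)
=\frac{1}{n}\sum_i\tr\big(\bB_i\Psi(\bB_i)\big)
=\frac{rs^2}{n-1}-\tau.
\end{equation}

These two sums combine to form a squared norm.
Given a real symmetric matrix $\bM$, consider the symmetric $4$-tensor
\[
\bS(\bM)_{abce}:=M_{ab}M_{ce}+M_{ac}M_{be}+M_{ae}M_{bc}.
\]
Expanding the entrywise inner product gives
\[
\langle\bS(\bM),\bS(\bN)\rangle=3\big(\tr(\bM\bN)\big)^2+6\tr(\bM\bN\bM\bN).
\]
By \eqref{eq.traces} and \eqref{eq.fourth moments}, the average $\bT:=\frac{1}{n}\sum_j\bS(\bB_j)$ therefore satisfies
\[
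\|\bT\|^2=3\bigg(\frac{r(r+2)s^2}{n-1}-2\tau\bigg),
\qquad
\langle\bT,\bS(\bI)\rangle=6rs,
\qquad
\|\bS(\bI)\|^2=3d(d+2).
\]
Then Cauchy--Schwarz gives
\begin{equation}
\label{eq.cauchy-schwarz}
\frac{r(r+2)s^2}{n-1}\geq2\tau+\frac{4r^2s^2}{d(d+2)},
\end{equation}
with equality precisely when $\bT$ is a multiple of $\bS(\bI)$.

It remains to bound $\tau$ from below, and this is where we pair eigenvalues.
Let $\be_1,\ldots,\be_d$ be an orthonormal basis of eigenvectors of $\bA$, with eigenvalues $\lambda_1,\ldots,\lambda_d$, and put
\[
w_{pq}:=\frac{1}{nrs}\sum_{j=1}^n(\be_p^{\mathsf{T}}\bB_j\be_q)^2.
\]
These weights are nonnegative and symmetric in $p$ and $q$, and they sum to $1$ by \eqref{eq.traces}.
Let $(\lambda,\mu)$ be the random pair that equals $(\lambda_p,\lambda_q)$ with probability $w_{pq}$.
Then $\tau=rs\,\E[\lambda\mu]$.
The diagonal entries of the first two formulas in \eqref{eq.psi} read
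\[
\sum_{q=1}^dw_{pq}=\frac{\lambda_p(1-\lambda_p)}{rs},
\qquad
\sum_{q=1}^dw_{pq}\lambda_q=\frac{\lambda_p(\theta-\lambda_p^2)}{rs}.
\]
Their quotient is the expected partner of $\lambda_p$.
Alternatively, we may divide each by $\lambda_p$ and sum over $p$, using $\tr(\bA)=r$ and $\tr(\bA^2)=r\theta$.
With $\kappa:=\frac{d-r}{r}\geq1$, this gives $\E[1/\lambda]=\kappa/s$ and $\E[\mu/\lambda]=\theta\kappa/s$.
In summary,
\begin{equation}
\label{eq.pairing}
\E[\mu\mid\lambda]=\frac{1-s-\lambda^2}{1-\lambda},
\qquad
\E\bigg[\frac{1}{\lambda}\bigg]=\frac{\kappa}{s},
\qquad
\E\bigg[\frac{1-\mu}{\lambda}\bigg]=\kappa.
\end{equation}
When $n=2$, the eigenvalues are $\frac{1}{2}(1\pm\alpha)$ and the pairing is $\mu=1-\lambda$, as in~\cite{FickusJM:26}.
In general, the next lemma shows that \eqref{eq.pairing} keeps paired eigenvalues from having a small product.

\begin{lemma}
\label{lem.pairing}
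Let $(\lambda,\mu)$ be a random pair that takes finitely many values in $(0,1)^2$ and has the same distribution as $(\mu,\lambda)$.
If \eqref{eq.pairing} holds for some $s\in(0,1)$ and $\kappa\geq1$, then
\[
\E[\lambda\mu]\geq\frac{s}{\kappa(\kappa+1)}.
\]
\end{lemma}

\begin{proof}
Put
\[
\nu:=\E[\mu\mid\lambda],
\qquad
u:=\lambda+\nu,
\qquad
v:=2\lambda\nu,
\qquad
K:=\frac{\kappa(\kappa+1)}{2}.
\]
Then $\nu\in(0,1)$ and $\E[v]=2\E[\lambda\mu]$, and so our task is to show $\E[v]\geq s/K$.
Jensen's inequality gives $1/\nu\leq\E[1/\mu\mid\lambda]$.
Since $\lambda$ and $\mu$ are interchangeable, it follows from \eqref{eq.pairing} that
\[
\E\bigg[\frac{1}{\nu}\bigg]\leq\E\bigg[\frac{1}{\mu}\bigg]=\frac{\kappa}{s},
\qquad
\E\bigg[\frac{1-\lambda}{\nu}\bigg]\leq\E\bigg[\frac{1-\lambda}{\mu}\bigg]=\kappa.
\]
We also have $\E[1/\lambda]=\kappa/s$ and $\E[(1-\nu)/\lambda]=\kappa$.
Considering
\[
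\frac{1}{2}\bigg(\frac{1}{\lambda}+\frac{1}{\nu}\bigg)=\frac{u}{v},
\qquad
\frac{1}{2}\bigg(\frac{1-\nu}{\lambda}+\frac{1-\lambda}{\nu}\bigg)=\frac{u(1-u)}{v}+1,
\]
we conclude that
\begin{equation}
\label{eq.two bounds}
\E\bigg[\frac{u}{v}\bigg]\leq\frac{\kappa}{s},
\qquad
\E\bigg[\frac{u(1-u)}{v}\bigg]\leq\kappa-1.
\end{equation}
Next, the formula $(1-\lambda)\nu=1-s-\lambda^2$ can be rewritten in two ways:
\begin{equation}
\label{eq.two ways}
(1-\lambda)(1-u)=s-2\lambda(1-\lambda),
\qquad
(1+\lambda)(1-u)=s-v.
\end{equation}

First, suppose $s\geq\frac{1}{2}$.
Then the first identity in \eqref{eq.two ways} gives $u\leq1$.
Since $u^2\geq4\lambda\nu=2v$, we have
\[
v\cdot\frac{u}{v}\cdot\bigg(\frac{u(1-u)}{v}+2\bigg)
=\frac{u^2}{v}(1-u)+2u
\geq2.
\]
All three factors on the left are positive, and so H\"older's inequality and \eqref{eq.two bounds} give
\[
2
\leq\E[v]\cdot\E\bigg[\frac{u}{v}\bigg]\cdot\E\bigg[\frac{u(1-u)}{v}+2\bigg]
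\leq\E[v]\cdot\frac{\kappa}{s}\cdot(\kappa+1),
\]
as desired.

Now suppose $s<\frac{1}{2}$.
Since $(1+\lambda)^2\geq1+2\lambda\geq1+v$, the second identity in \eqref{eq.two ways} implies
\[
\frac{u(2-u)}{v}
=\frac{1-(1-u)^2}{v}
\geq\frac{1}{v}-\frac{(s-v)^2}{v(1+v)}
=(1+s)g(v)-1,
\qquad
g(t):=\frac{1-s}{t}+\frac{1+s}{1+t}.
\]
By the sum of the two bounds in \eqref{eq.two bounds}, the left-hand side has expectation at most $(1+s)\frac{\kappa}{s}-1$.
Since $g$ is convex on $(0,\infty)$, it follows that
\[
g(\E[v])\leq\E[g(v)]\leq\frac{\kappa}{s}.
\]
On the other hand, the identities $K-\kappa=\frac{1}{2}\kappa(\kappa-1)$ and $K-1=\frac{1}{2}(\kappa-1)(\kappa+2)$ give
\[
s\cdot g\Big(\frac{s}{K}\Big)-\kappa
=K-\kappa-\frac{sK(K-1)}{K+s}
=\frac{\kappa^2(\kappa-1)\big(\kappa+1-s(\kappa+3)\big)}{4(K+s)},
\]
which is nonnegative because $\kappa\geq1$ and $s<\frac{1}{2}$.
Thus $g(\E[v])\leq g(s/K)$.
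Since $g$ is strictly decreasing, we have $\E[v]\geq s/K$.
\end{proof}

In our setting, $\kappa(\kappa+1)=d(d-r)/r^2$, and so Lemma~\ref{lem.pairing} gives
\begin{equation}
\label{eq.tau}
\tau=rs\,\E[\lambda\mu]\geq\frac{r^3s^2}{d(d-r)}.
\end{equation}
Substitute this into \eqref{eq.cauchy-schwarz} and divide by $rs^2$ to get
\[
\frac{r+2}{n-1}
\geq\frac{2r^2}{d(d-r)}+\frac{4r}{d(d+2)}
=\frac{2r(r+2)}{(d-r)(d+2)}.
\]
The parameter $\alpha$ has disappeared, and we are left with
\[
n\leq1+\frac{(d-r)(d+2)}{2r}=\frac{d(d-r+2)}{2r}.
\]

Finally, we characterize equality, which occurs precisely when equality holds in both \eqref{eq.cauchy-schwarz} and \eqref{eq.tau}.
A symmetric tensor is determined by its quartic form, and the quartic form of $\bT$ is
\begin{equation}
\label{eq.quartic}
\langle\bT,\bx^{\otimes4}\rangle
=\frac{3}{n}\sum_{j=1}^n(\bx^{\mathsf{T}}\bB_j\bx)^2
=\frac{3}{n}\sum_{j=1}^n\|\bP_j\bx\|^4-3(\bx^{\mathsf{T}}\bA\bx)^2.
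\end{equation}
Suppose $\sum_j\|\bP_j\bx\|^4$ is a multiple of $\|\bx\|^4$.
The Laplacian of $\|\bP_j\bx\|^4$ is $4(r+2)\|\bP_j\bx\|^2$, and so $\bA=\frac{r}{d}\bI$.
Then $\bT$ is a multiple of $\bS(\bI)$ by \eqref{eq.quartic}, which gives equality in \eqref{eq.cauchy-schwarz}.
Also, $s=\frac{d-r}{d}$ and $\tau=\frac{r^3s}{d^2}$, which gives equality in \eqref{eq.tau}.

Conversely, suppose equality holds in \eqref{eq.cauchy-schwarz}, say $\bT=c\,\bS(\bI)$.
By \eqref{eq.quartic}, it suffices to show that $\bA$ has only one eigenvalue.
Contracting two indices of $\bS(\bM)$ against a symmetric matrix $\bN$ produces $\tr(\bM\bN)\bM+2\bM\bN\bM$.
Taking $\bN=\bI$ and $\bN=\bA$, we obtain from \eqref{eq.traces} and \eqref{eq.psi} that
\[
2(\bA-\bA^2)=c(d+2)\bI,
\qquad
2(\theta\bA-\bA^3)=c(r\bI+2\bA).
\]
The trace of the first identity is $2rs=cd(d+2)$, and so $c>0$.
If $\bA$ had two different eigenvalues $a$ and $b$, then the first identity would give $a+b=1$ and $ab=\frac{1}{2}c(d+2)$, while the second would give
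\[
c=\theta-(a^2+ab+b^2)=ab-s.
\]
Then $s=\frac{1}{2}cd$, and comparing with $2rs=cd(d+2)$ would force $r=d+2$, which is absurd.
This completes the proof of Theorem~\ref{thm.main}.

\end{document}
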